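\documentclass[onecolumn,pra,10pt]{revtex4}
\usepackage{amsmath}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right\vert}

\begin{document}

\title{Bell-state preparation beyond the hashing yield for distant fullerene
spins linked by relaxing electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to generate Bell states of spins in two distant fullerene peapods
when the mobile electrons linking them undergo spin flips, which the scheme of
Yang \textit{et al}. [arXiv:0809.3056] assumes absent. For every flip
probability $0<\gamma<1$, our yield per electron exceeds both the reverse
coherent information and the yield of any given constant-weight code, the
established lower bounds on the two-way capacity of amplitude damping. About
29\% of the gap to the best upper bound is closed at weak relaxation, and about
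60\% at $\gamma=1/2$. We also obtain an improved secret-key rate and describe
the experimental requirements.
\end{abstract}

\maketitle

Bell states shared by distant registers allow quantum information to be
teleported between them, and so let small processors work as a large one. They
are usually produced by sending a carrier from one place to another. Since the
carrier decoheres, the raw pairs are imperfect and have to be distilled by local
operations and classical communication (LOCC) \cite{BDSW}. The natural measure
of a scheme is then its yield, i.e., the number of Bell pairs obtained per
carrier as the error tends to zero.

For endohedral fullerenes in carbon nanotubes, the carrier can be a conduction
electron \cite{peapod}. Yang, Wei, Zhang and Feng \cite{Yang} proposed to
entangle two caged spins by coupling each to a mobile electron and sending the
electrons to a Bell-state analyzer \cite{analyzer}. They treated relaxation under
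the assumption that no spin flip occurs, an event which the analyzer does not
herald. With the flips restored, each electron passes through an
amplitude-damping channel, with flip probability $\gamma$ and survival
probability $\eta=1-\gamma$. The best yield $Q(\gamma)$ per use of this channel
is its two-way assisted capacity, which is unknown. We use natural logarithms, so
that one Bell pair counts as $\ln 2$, and write $h$ for the binary entropy.
Hashing achieves the reverse coherent information \cite{DW,RCI}, and Pirandola
\cite{Pir} has recently proved the best upper bound:
\begin{equation}
R_H(\gamma)\equiv\max_p\,[h(p)-h(\gamma p)]\ \le\ Q(\gamma)\ \le\
U(\gamma)\equiv\ln\left(1+\eta\gamma^{\gamma/\eta}\right).
\label{known}
\end{equation}
For $\gamma$ above roughly $1/2$, Abdelhadi \textit{et al}. \cite{Abd} surpassed
$R_H$ with codes containing one or two excitations. The triple-rail code, for
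example, yields $(\eta/3)\ln3$. These are the benchmarks we use. (A further
version of Ref.~\cite{Pir} announces an improved LOCC lower bound in an appendix
to which we have not had access. Our comparison does not cover it, and we cannot
exclude an overlap.)

In this work we give two protocols which together exceed these benchmarks at
every $0<\gamma<1$. The first, summarized by Eqs.~(\ref{main1}) and
(\ref{weak}), counts the flips in a small block and then locates a single flip by
guessing. It shows that hashing is never optimal. Its counting step is taken from
Barber and Pirandola \cite{BP}, who used it for thermal bosonic channels, and has
a precursor for Bell-diagonal states \cite{VV}. Counting alone gains nothing, and
the gain here comes from the guessing measurement. The second protocol,
summarized by Eq.~(\ref{main2}), improves every finite constant-weight code. It
develops the bisection method of Czechlewski \textit{et al}. \cite{Cz}. They cut
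a block into fixed halves, whereas we choose the cut by a measurement which gives
each half a prescribed number of excitations.

We consider two peapods, operated by Alice and Bob, each holding a line of static
qubits. Local gates, measurements and storage are taken to be ideal, and the
mobile electrons relax independently between gates. Let $\ket1$ be the mobile
level that decays at rate $\Gamma_1$, and $\ket0$ the stable one. After removal
of the known Zeeman phase, a time $t$ produces
\begin{equation}
\ket0\ket0_E\to\ket0\ket0_E,\qquad
\ket1\ket0_E\to\sqrt\eta\ket1\ket0_E+\sqrt\gamma\ket0\ket1_E,
\label{AD}
\end{equation}
where $\eta=e^{-\Gamma_1t}$ and $E$ is the environment. The effective Hamiltonian
of Ref.~\cite{Yang} describes the terms with $\ket0_E$. We label the static
levels so that the CNOT gate copies the label of the mobile qubit.

Two arrangements lead to the same family of states of the static qubits $A'$ and
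$B'$. This is the reduced state $\rho$ of
\begin{equation}
\sqrt a\ket{100}_{A'B'E}+\sqrt b\ket{010}_{A'B'E}+\sqrt c\ket{001}_{A'B'E},
\qquad a+b+c=1.
\label{W}
\end{equation}
In the arrangement of Ref.~\cite{Yang}, each static qubit starts in
$(\ket{00}+\ket{11})/\sqrt2$ with its electron. By Eq.~(\ref{AD}), the analyzer
outcome $\Psi^\pm$ leaves the unnormalized state
$\frac\eta4(\ket{\Psi^\pm}\bra{\Psi^\pm}+\gamma\ket{11}\bra{11})$, where the last
term comes from the flip of exactly one electron. The two outcomes have total
probability $(1-\gamma^2)/2$ and fidelity $1/(1+\gamma)$. Correcting the sign and
inverting both qubits gives $\rho$ with
\begin{equation}
a=b=\frac1{2(1+\gamma)},\qquad c=\frac{\gamma}{1+\gamma}.
\label{swap}
\end{equation}
Alternatively, one electron can make the whole journey, and no analyzer is
needed. Alice prepares it in $\sqrt{1-p}\ket0+\sqrt p\ket1$ and applies a CNOT to
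$A'$. On its arrival Bob applies a CNOT to $B'$, measures the electron in the
basis $\ket0\pm\ket1$, and corrects the sign. After Alice inverts $A'$ they share
$\rho$ with
\begin{equation}
a=1-p,\qquad b=\eta p,\qquad c=\gamma p.
\label{direct}
\end{equation}
All statements about $Q$ refer to this direct link.

Let $D(\sigma)$ be the yield of Bell pairs obtainable by LOCC per copy of a state
$\sigma$, and let $S$ be the von Neumann entropy. We need three published
results, each valid for many copies with vanishing error.
(i) A pure state can be converted to and from Bell pairs at a rate equal to its
entropy of entanglement \cite{BBPS}.
(ii) Hashing gives $D(\sigma)\ge I(\sigma)\equiv S(\sigma_{\rm Alice})-S(\sigma)$
\cite{DW}.
(iii) State merging transfers a register $C$ from Bob to Alice, preserving its
joint state with all other systems, by LOCC and Bell pairs at any rate above
$S(C,{\rm Alice})-S({\rm Alice})$ \cite{HOW}.
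The pairs spent in (iii) may simply be subtracted from the final yield
\cite{seed}.

Let us first take a block of $k$ copies of $\rho$, with $a,b,c>0$. Its
purification is a superposition of words of $k$ letters $A$, $B$, $E$, each
letter telling which system holds the 1 in Eq.~(\ref{W}). A letter $E$ marks a
flip. Let $X$, $Y$, $Z$ be the bit strings of Alice, Bob and the environment, and
$n_A$, $n_B$, $n_E$ their weights. Any two strings determine the third. The
reduced state of each system is therefore diagonal, and its entropy is a Shannon
entropy $H$.

Bob copies $n_B$ coherently into a register $C$ and merges $C$ to Alice. Her
enlarged state is again diagonal, so the cost is $H(n_B|X)=H(n_E|X)$. She
reversibly replaces the content of $C$ by $n_E=k-n_A-n_B$, measures it, and
announces the result $e$. The result occurs with probability
$P_e=\binom ke c^e(1-c)^{k-e}$. It leaves a state $\sigma_e$ whose purification
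contains just the words with $e$ flips, with their relative amplitudes unchanged.
Since $n_E$ is a function of $Z$,
\begin{eqnarray}
\sum_eP_eI(\sigma_e)-H(n_E|X)&=&H(X|n_E)-H(Z)+H(n_E)-H(n_E|X)\notag\\
&=&H(X)-H(Z)=k[h(a)-h(c)].
\end{eqnarray}
Thus counting followed by hashing exactly reproduces the hashing yield. If the
blocks with one flip are instead treated by a method with yield $G_k$, and (ii)
is used for all others, we obtain
\begin{equation}
D(\rho)\ge h(a)-h(c)+c(1-c)^{k-1}\,[G_k-I(\sigma_1)].
\label{count}
\end{equation}
In $\sigma_1$ the position of the flip is uniform, and each other site carries
$A$ with probability $\alpha=a/(a+b)$ or $B$ with probability $\beta=1-\alpha$.
Given $X$, the flip is equally likely to be at any of Alice's $n_B+1$ zeros.
Hence
\begin{equation}
I(\sigma_1)=H(X|Z)-H(Z|X)=(k-1)h(\alpha)
-\sum_{l=0}^{k-1}\binom{k-1}{l}\beta^l\alpha^{k-1-l}\ln(l+1).
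\label{I1}
\end{equation}

To do better than this, note that the flipped site is the only one where both
parties hold a 0. Bob guesses it by pointing at random to one of his zeros,
without reading his string. This is the measurement with operators
\begin{equation}
K_i=\sum_{y:\,y_i=0}\frac{\ket y\bra y}{\sqrt{N_0(y)}},
\end{equation}
where $N_0(y)\ge1$ is the number of zeros in $y$. They satisfy
$\sum_iK_i^\dagger K_i=1$ on the support of his state. Bob announces $i$, and
Alice measures her $i$th qubit. If she finds 0, the guess is a hit: $Z$ is known,
and the other sites are left in a \emph{pure} state. If she finds 1, the guess is
a miss, and site $i$, which carries $A$, is discarded. Either party may then
guess among the remaining sites.

The weights of the words are easy to follow. Suppose $m$ sites remain, and each
arrangement of the $m-1$ unflipped sites with $j$ letters $A$ has probability
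$w_j$. Here we sum over the position of the flip and over the positions already
discarded, which all give equivalent states. Bob has $j+1$ zeros and Alice has
$m-j$. A miss can fall on any of the $m-1$ unflipped positions. The new weights
are therefore
\begin{equation}
\begin{array}{lll}
\text{Bob guesses:}&\text{hit }\ w_j/(j+1),\quad&
\text{miss }\ w'_{j-1}=(m-1)w_j/(j+1)\quad(j\ge1),\\[3pt]
\text{Alice guesses:}\quad&\text{hit }\ w_j/(m-j),&
\text{miss }\ w'_{j}=(m-1)w_j/(m-j)\quad(j\le m-2).
\end{array}
\label{rec}
\end{equation}
After a hit, different arrangements are orthogonal on both sides, so their
weights $\lambda_1,\lambda_2,\dots$ are the unnormalized Schmidt probabilities.
By (i), the hit contributes
\begin{equation}
\mathcal E(\lambda_1,\lambda_2,\dots)=\sum_i\lambda_i\ln\frac{\sum_l\lambda_l}{\lambda_i}
\end{equation}
to $G_k$, including its probability.

For $k=2$ we have $(w_0,w_1)=(\beta,\alpha)$, and one guess by Bob gives
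$G_2=\mathcal E(\beta,\alpha/2)$. Equation (\ref{I1}) reads
$I(\sigma_1)=h(\alpha)-\beta\ln2$, so that $G_2-I(\sigma_1)=\ln2-h(\alpha/2)$.
With Eqs.~(\ref{direct}) and (\ref{count}) we reach our first result,
\begin{equation}
Q(\gamma)\ge\max_p\left\{h(p)-h(\gamma p)+\gamma p(1-\gamma p)
\left[\ln2-h\!\left(\frac{1-p}{2(1-\gamma p)}\right)\right]\right\}>R_H(\gamma).
\label{main1}
\end{equation}
To see that the last inequality is strict for all $0<\gamma<1$, observe that
$h(p)-h(\gamma p)$ is positive at $p=1/2$ and not positive at $p=0,1$. Its
maximizer is thus interior. There $0<c<1$ and $\alpha<1$, so the added term is
positive.

Larger blocks gain more when $\alpha$ is near $1/2$. For $k=4$, let Bob, Alice
and Bob guess in turn. Starting from $w_j=\alpha^j\beta^{3-j}$, Eq.~(\ref{rec})
gives
\begin{equation}
G_4=\mathcal E\!\left(w_0,\tfrac{w_1}2,\tfrac{w_1}2,\tfrac{w_1}2,
\tfrac{w_2}3,\tfrac{w_2}3,\tfrac{w_2}3,\tfrac{w_3}4\right)
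+\mathcal E\!\left(\tfrac{w_1}2,\tfrac{w_2}2,\tfrac{w_2}2,\tfrac{3w_3}4\right)
+\mathcal E\!\left(w_1,\tfrac{w_2}2\right).
\end{equation}
At $\alpha=1/2$ all $w_j$ equal $1/8$. Then
$8G_4=\frac{15}4\ln5+10\ln3-8\ln2$ and $8I(\sigma_1)=19\ln2-3\ln3$, and the gain
per flip is
\begin{equation}
\kappa=G_4-I(\sigma_1)=\frac{15\ln5+52\ln3-108\ln2}{32}\approx0.2003.
\end{equation}
For the pairs heralded by the analyzer, Eq.~(\ref{swap}), $\alpha$ is exactly
$1/2$, so $D(\rho)\ge h(a)-h(c)+\kappa c(1-c)^3$.

This gain has the same order as the entire gap in Eq.~(\ref{known}) when
$\gamma\to0$. Indeed $h(p)\le\ln2-2(p-\frac12)^2$, while
$h(\gamma p)-h(\gamma/2)=O(|p-\frac12|\gamma|\ln\gamma|)$. Setting $p=1/2$ in
$R_H$ therefore loses only $O(\gamma^2\ln^2\gamma)$, and
$R_H=\ln2-\frac\gamma2[1+\ln(2/\gamma)]+o(\gamma)$. Direct expansion gives
$U=\ln2-\frac\gamma2[1+\ln(1/\gamma)]+o(\gamma)$. We now use Eq.~(\ref{count})
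with $k=4$ and $p=1/2$, for which $c=\gamma/2$ and $\alpha\to1/2$. By continuity
in $\alpha$,
\begin{equation}
\frac\kappa2\,\gamma+o(\gamma)\le Q(\gamma)-R_H(\gamma)\le\frac{\ln2}2\,\gamma+o(\gamma).
\label{weak}
\end{equation}
The deficit of hashing is thus exactly of first order in $\gamma$, and the
protocol closes a fraction $\kappa/\ln2\approx0.289$ of the gap.

When relaxation is strong, however, it is better to send a fixed number of
excitations. Let Alice prepare $n$ electrons in the uniform superposition of all
sets $T$ of $w$ excited positions, keeping a copy of $T$ in her fullerenes. Bob
receives a subset $V\subseteq T$. They share the reduced state $J_{n,w}$ of
\begin{equation}
\binom nw^{-1/2}\sum_{|T|=w}\ \sum_{V\subseteq T}
\sqrt{\eta^{|V|}\gamma^{\,w-|V|}}\ \ket T_{A'}\ket V_{B'}\ket{T\setminus V}_E .
\label{J}
\end{equation}
Bob can test whether $|V|=w$. This does not disturb $J_{n,w}$, because the
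environment already records $|V|$. The test succeeds with probability $\eta^w$
and then leaves a maximally entangled state of rank $\binom nw$. In particular
$D(J_{n,1})\ge\eta\ln n$, which for $n=3$ is the triple-rail code.

The key observation is that Alice can cut such a block into two smaller ones with
certainty, and can wait for Bob's test before doing so. Write $n=n_1+n_2$ and
$w=w_1+w_2$ with $0\le w_i\le n_i$. For each set $L$ of $n_1$ positions, let
$\Pi_L$ project her register onto the sets $T$ with $|T\cap L|=w_1$. Every $T$ is
accepted by the same number $\mathcal N=\binom w{w_1}\binom{n-w}{n_1-w_1}$ of
these projectors, so the operators $\Pi_L/\sqrt{\mathcal N}$ form a measurement.
For every outcome $L$, Eq.~(\ref{J}) factorizes over $L$ and its complement, and
the state becomes $J_{n_1,w_1}\otimes J_{n_2,w_2}$.

The cut commutes with Bob's test, and Alice makes it only if the test fails. If
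the test succeeds, the cut would merely have lowered the rank of a maximally
entangled state from $\binom nw$ to $\binom{n_1}{w_1}\binom{n_2}{w_2}$. By (i),
the parties can produce the state of lower rank and keep the surplus as Bell
pairs. After forgetting the result of the test, they hold
$J_{n_1,w_1}\otimes J_{n_2,w_2}$ in addition to that surplus. Hence
\begin{equation}
D(J_{n,w})\ge D(J_{n_1,w_1})+D(J_{n_2,w_2})
+\eta^w\ln\frac{\binom nw}{\binom{n_1}{w_1}\binom{n_2}{w_2}}.
\label{cut}
\end{equation}
Applying this to blocks of length $2n,4n,\dots$ gives our second result. For any
$0<w<n$,
\begin{equation}
Q(\gamma)\ge\frac{D(J_{n,w})}n+\sum_{j=1}^\infty\frac{\eta^{2^jw}}{2^jn}
\ln\left[\binom{2^jn}{2^jw}\bigg/\binom{2^{j-1}n}{2^{j-1}w}^{2}\right].
\label{main2}
\end{equation}
Every term of the sum is positive, because some sets $T$ are divided unequally by
a fixed cut. So no protocol using copies of a fixed $J_{n,w}$ is optimal, however
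they are processed. This covers all the amplitude-damping codes of
Ref.~\cite{Abd}.

Explicit yields follow by starting from $J_{2,1}$, from $J_{3,1}$, or from
$J_{5,2}$ cut into $J_{2,1}\otimes J_{3,1}$:
\begin{eqnarray}
R_2(\eta)&=&\frac\eta2\ln2+\frac{\eta^2}4\ln\frac32+\frac{\eta^4}8\ln\frac{35}{18}+\cdots,\notag\\
R_3(\eta)&=&\frac\eta3\ln3+\frac{\eta^2}6\ln\frac53+\frac{\eta^4}{12}\ln\frac{11}5+\cdots,
\label{series}\\
R_5(\eta)&=&\frac\eta5\ln6+\frac{\eta^2}5\ln\frac53+\frac{\eta^4}{10}\ln\frac{21}{10}+\cdots.\notag
\end{eqnarray}
These need neither hashing nor merging. The parties test a block, keep it if it
passes, and otherwise cut it and test the parts. Every block that is kept is
exactly maximally entangled, and each partial sum is the mean logarithm of the
output rank per electron for a finite protocol. The yields are compared with the
earlier ones in Table~I.

For two excitations the procedure is optimal. With $n\ge4$ even, Eq.~(\ref{cut})
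gives $D(J_{n,2})\ge\eta^2\ln\binom n2+2\eta\gamma\ln(n/2)$. This expression is
the relative entropy of entanglement of $J_{n,2}$ found in Ref.~\cite{Pir}, which
is an upper bound on $D$, so equality holds. Reference \cite{Abd} obtained
$\ln[(n-1)/2]$ in place of $\ln(n/2)$, and asked for better protocols when $n>4$.

The cut also applies to the pairs heralded by the analyzer. If Alice measures the
number $w$ of her zeros in $N$ copies of $\rho$, the result is $J_{N,w}$ with
$\eta$ replaced by $b/(b+c)$, and $w/N\to1-a$. For $a\le1/2$ she can cut from it
$aN/m-o(N)$ blocks $J_{2m,m}$, so $D(\rho)\ge2aR_2(b/(b+c))$. By
Eq.~(\ref{swap}), the outcomes $\Psi^\pm$ alone then supply entanglement of unit
fidelity at the rate $(\eta/2)R_2(1/(1+2\gamma))$ per run of the scheme of
Ref.~\cite{Yang}. This rate is positive for every $\gamma<1$.

Some remarks on implementation are in order. First, the smallest improvement on
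the triple-rail code uses only six electrons. It delivers a maximally entangled
state of rank 15 with probability $\eta^2$, one of rank 3 with probability
$2\eta\gamma$, and otherwise a heralded failure. If all four levels of the caged
spin $3/2$ are used, Alice's 15 states fit in two fullerenes and Bob's 22
possible patterns in three. The counting protocol, in contrast, needs collective
operations on large registers. Secondly, $J_{n,w}$ is block diagonal in $|V|$, so
an unknown Zeeman phase common to the electrons of a block has no effect on it.
Independent dephasing of the electrons, gate errors and decay of the static spins
are not included in our model. Thirdly, Eq.~(\ref{AD}), like the Hamiltonian of
Ref.~\cite{Yang}, neglects thermal excitation. This requires
$g\mu_BB\gg k_B\times{\rm temperature}$, or fields well above $0.75$ T per
kelvin. Our yields thus describe what the relaxing link permits with ideal
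registers, and not the performance of an existing peapod device.

The same link can also distribute a secret key, and for this task more of the gap
can be closed at weak relaxation. Measuring one copy of $\rho$ gives bits $X$ and
$Y$, with $Z$ held by the eavesdropper. Consider finite-valued auxiliary
variables $M=(M_1,\dots,M_q)$, each generated by one party from its own bit and
the preceding variables. Gohari and Anantharam \cite{GA} proved that the key rate
$K$ is at least $\sum_i[I(M_i;O_i|M_{<i})-I(M_i;Z|M_{<i})]$, where $O_i$ is the
other party's bit and $I(\,;\,)$ is mutual information. For a variable of Alice's,
the summand equals $I(M_i;XY|ZM_{<i})-I(M_i;X|YM_{<i})$, and likewise for Bob.
By the chain rule the sum is $I(M;XY|Z)-I(M;X|Y)-I(M;Y|X)$. If $M$ and $Z$
determine $X$ and $Y$, this becomes
\begin{equation}
K\ge h(a)-h(c)+H(X|YM)+H(Y|XM)-H(X|Y).
\label{GA}
\end{equation}

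We choose $M$ by adapting the clock protocol known from the information cost of
the AND function \cite{AND}. Let $a\ge b$, $u=a/c$, $v=b/c$ and
$f(t)=(1+t)\ln(1+t)-t\ln t$, so that $H(X|Y)=cf(u)$. A party holding 1 never
stops. A party holding 0 draws a stopping time, independently of the other, with
$\Pr(\tau_A>t)=\min(1,u/t)$ or $\Pr(\tau_B>t)=\min(1,v/t)$. At the times
$t_i=ur^i$, where $r>1$ and $0\le i\le N$, first Bob and then Alice record whether
their time has passed. The sequence ends at the first stop. If there is none, its
last variable is $X$. In every case $M$ and $Z$ determine both bits.

If Bob stops at $t_i$, the odds of the letter $A$ against $E$ are $t_{i-1}$, or
$u$ when $i=0$. If Alice stops at $t_i$, the odds of $B$ against $E$ are $t_i$. A
record $m$ with odds $t$ contributes $\Pr(M=m,Z=1)f(t)$ to $H(X|YM)+H(Y|XM)$.
Given $Z=1$, put $\tau=\max\{u,\min(\tau_A,\tau_B)\}$, so that
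$\Pr(\tau>t)=uv/t^2$ for $t\ge u$. Whenever $\tau\le t_N$, the odds are at least
$\tau/r$. Since $f$ is nonnegative and increasing, we may let $N\to\infty$ and
$r\to1$ by monotone convergence. The last three terms of Eq.~(\ref{GA}) then give
at least $c\int_u^\infty f'(t)\,uv\,t^{-2}dt$, and
\begin{equation}
K\ge h(a)-h(c)+b\left[\left(1+\frac ac\right)\ln\left(1+\frac ca\right)-1\right].
\end{equation}
For the direct link with $p=1/2$, this is $R_H+\gamma/4+o(\gamma)$. As $U$ also
bounds the key rate \cite{Pir}, a fraction $1/(2\ln2)\approx0.72$ of the gap is
closed at weak relaxation. We claim this rate for secret key only, and not for
Bell pairs.

In summary, we have given two protocols which prepare Bell states of distant
caged spins in the presence of spin flips of the mobile electrons. Counting the
flips and guessing their position beats hashing at every relaxation strength, and
postponing the cut of a block beats every finite constant-weight code. The
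results hold for any carrier subject to amplitude damping. The exact value of
$Q(\gamma)$ remains open, as does the question whether the leading coefficient
$(\ln3)/3$ at strong relaxation can be raised.

\bigskip

TABLE I. Bell pairs per electron on the direct link, i.e., the formulas in the
text divided by $\ln2$ and rounded. The earlier yield is the largest of $R_H$ and
the yields of Ref.~\cite{Abd}. The last column is the fraction of the gap to $U$
that is closed.

\begin{center}
\begin{tabular}{c|l|l|c|c}
\hline\hline
$\gamma$ & Earlier yield & This work & $U$ & Gap closed\\ \hline
0.1 & 0.7301 (hashing) & 0.7349 [Eq.~(\ref{main1}), $p=0.43$] & 0.7628 & 15\%\\
0.3 & 0.4495 (hashing) & 0.4643 ($R_5$) & 0.5037 & 27\%\\
0.5 & 0.2729 ($n=6$, $w=2$) & 0.3023 ($R_5$) & 0.3219 & 60\%\\
0.7 & 0.1585 (triple rail) & 0.1703 ($R_3$) & 0.1770 & 64\%\\
0.9 & 0.0528 (triple rail) & 0.0541 ($R_3$) & 0.0548 & 62\%\\
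\hline\hline
\end{tabular}
\end{center}

\end{document}
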